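\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,enumerate,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\uin}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Non-commutative Hardy inequalities\\ beyond operator convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hansen proved Hardy's inequality in the operator order for $1<p\le 2$. We extend his theorem to all $p>1$ and all $p<0$, with the classical constant, as a bound in a weighted Schatten norm. The constant and the Schatten exponent are optimal. A converse shows that, up to a factor depending only on $p$, there is no stronger dimension-free upper bound. We find the order of the best constant in every unitarily invariant norm and prove an entropic form of Carleman's inequality.
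\end{abstract}

\section{Introduction}

Hardy's integral inequality \cite{HLP} for a non-negative function $u$ reads
\begin{equation}\label{eq:hardy}
\int_0^\infty\left(\frac1x\int_0^x u(t)\,dt\right)^p dx\le C_p\int_0^\infty u(x)^p\,dx,
\qquad C_p=\left(\frac p{p-1}\right)^p,
\end{equation}
where $p>1$. It also holds for $p<0$ when $u$ is positive \cite{Knopp,Beesack}. The same is true of its analogue for sequences, and $C_p$ is optimal in all these cases.

We denote the Hardy operator by $hf(x)=x^{-1}\int_0^xf(t)\,dt$. If the values of $f$ are positive operators on a Hilbert space, the two integrals in (\ref{eq:hardy}) become the operators
\[
T_f=\int_0^\infty (hf(x))^p\,dx\qquad\text{and}\qquad S_f=\int_0^\infty f(x)^p\,dx.
\]
Hansen \cite{Hansen} proved that $T_f\le C_pS_f$ for $1<p\le2$, and that $\Tr T_f\le C_p\Tr S_f$ for every $p>1$. His results were extended to other kernels in \cite{HKPP} and to power weights in \cite{CGLMMP}, the order inequalities again resting on operator convexity. For $p\ge2$, Kian and Rostamian Delavar \cite{KR} refined the scalar inequality for the functions $\langle f(x)\xi,\xi\rangle$. They also remark, without giving an example, that $T_f\le C_pS_f$ fails for $p>2$.

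We shall determine what replaces the order inequality when $t\to t^p$ is not operator convex. Throughout the paper $p\notin[0,1]$, and we put
\begin{equation}\label{eq:theta}
\theta=\begin{cases}2/p,& p>2,\\ 1,& 1<p\le 2\ \text{ or }\ -1\le p<0,\\ 1/|p|,& p<-1,\end{cases}
\qquad\quad \alpha=\frac1{1-\theta}\in(1,\infty].
\end{equation}
Our main result is that, whenever $S_f$ is trace class,
\begin{equation}\label{eq:intro}
\bigl\|S_f^{-\theta/2}\,T_f\,S_f^{-\theta/2}\bigr\|_\alpha\le C_p\,(\Tr S_f)^{1-\theta},
\end{equation}
where $\|\cdot\|_\alpha$ is the Schatten norm. For $\theta=1$ this is the inequality $T_f\le C_pS_f$, so the new cases are $p>2$ and $p<-1$. There (\ref{eq:intro}) implies both the tracial inequality and the order inequality $T_f\le C_p(\Tr S_f)^{1-\theta}S_f^{\theta}$.

The constant in (\ref{eq:intro}) is sharp, and no larger $\theta$ works with any constant, even for $2\times2$ matrices. More is true. Any two matrices $S$ and $T$ that satisfy (\ref{eq:intro}) with a certain smaller constant $c_p$ admit a function $f$ with $S_f\le S\otimes I$ and $T_f\ge T\otimes I$. Thus, up to the value of the constant, (\ref{eq:intro}) is a complete description of the dimension-free upper bounds on $T_f$ in terms of $S_f$.

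The proof of (\ref{eq:intro}) rests on a trace function that is convex in $f$ and concave in $f^p$. The concavity is Epstein's theorem \cite{Epstein}. The idea of combining it with duality to control expressions like the left side of (\ref{eq:intro}) comes from the work of Frank and Lieb \cite{FL} on the sandwiched R\'enyi divergence.

\section{Non-commutative generalizations}

The Hilbert space $H$ is separable. When $p<0$ we assume that $H$ is finite dimensional and that all operators raised to the power $p$ are positive definite. We freely use H\"older's inequality for Schatten norms, the operator monotonicity of $t^s$ for $0\le s\le1$, and the operator convexity of $t^q$ for $q\in[-1,0]\cup[1,2]$; see \cite{Bhatia}.

Let $\psi$ be a continuous, positively homogeneous, convex function on the positive compact operators or on the positive definite matrices. Then $\psi(\int a\,d\mu)\le\int\psi(a)\,d\mu$ for every positive measure $\mu$ and every Bochner integrable map $a$ into its domain. This is Jensen's inequality for $a/\|a\|$ and the normalization of the measure $\|a\|\,d\mu$. The inequality is reversed for concave $\psi$. Weakly measurable maps into the compact operators are strongly measurable by Pettis' theorem.

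For an operator $X\ne0$ of finite rank we set
\[
\Psi_X(a)=\Tr\bigl[(X^*a^\theta X)^{1/\theta}\bigr],\qquad a\ge0.
\]

\begin{lemma}\label{lem:concave}
If $a$ is a weakly measurable map into $B(H)_+$ such that $\int\Tr a\,d\mu<\infty$, then
\[
\int\Psi_X(a)\,d\mu\le\Psi_X\left(\int a\,d\mu\right).
\]
\end{lemma}

\begin{proof}
Epstein's theorem says that $\Psi_X$ is concave on positive matrices for $0<\theta\le1$; see \cite{Epstein} and \cite[Theorem 1.1]{CL}. Since $X$ has finite rank, $\Psi_X$ is continuous in the operator norm. By compressing to an increasing sequence of finite dimensional subspaces containing the ranges of $X$ and $X^*$, we obtain concavity on the positive compact operators. As $\Psi_X$ is positively homogeneous, Jensen's inequality applies.
\end{proof}

\begin{lemma}\label{lem:convex}
The positively homogeneous function $\varphi_X(A)=\Psi_X(A^p)^{1/p}$ is convex for $p>1$ and concave for $p<0$.
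\end{lemma}

\begin{proof}
The number $q=p\theta$ lies in $[-1,0)\cup(1,2]$. Hence $t^q$ is operator convex, and
\[
\varphi_X(A)^q=\|X^*A^qX\|_{1/\theta}
\]
is a convex function of $A$. The set on which it is at most one is therefore convex. This set is $\{\varphi_X\le1\}$ if $p>1$, and $\{\varphi_X\ge1\}$ if $p<0$. The claim follows by homogeneity.
\end{proof}

We state the main theorem for an arbitrary integral operator
\[
Ku(x)=\int k(x,t)u(t)\,d\mu(t),\qquad k\ge0,
\]
between two $\sigma$-finite measure spaces with measures $\mu$ and $\nu$. We only assume that
\begin{equation}\label{eq:scalar}
\int (Ku)^p\,d\nu\le C\int u^p\,d\mu
\end{equation}
for all non-negative measurable functions $u$ (positive if $p<0$). When $p<0$ we apply $K$ only to matrix functions $f$ for which $Kf(x)$ converges to a positive definite matrix for almost all $x$.

\begin{theorem}\label{thm:main}
Let $p>1$ or $p<0$, and assume (\ref{eq:scalar}). Let $f$ be a weakly measurable map into $B(H)_+$ such that $S=\int f^p\,d\mu$ is trace class. Then $T=\int(Kf)^p\,d\nu$ is trace class, and
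\begin{equation}\label{eq:main}
\bigl\|S^{-\theta/2}\,T\,S^{-\theta/2}\bigr\|_\alpha\le C^\theta(\Tr T)^{1-\theta}\le C\,(\Tr S)^{1-\theta}.
\end{equation}
Here $S^{-\theta/2}TS^{-\theta/2}$ denotes the positive operator $R$ that vanishes on $\ker S$ and satisfies $T=S^{\theta/2}RS^{\theta/2}$. Its existence is part of the assertion.
\end{theorem}

\begin{proof}
If $p>1$, then (\ref{eq:scalar}) for $u=\|f\|_p$ shows that $Kf(x)$ exists almost everywhere as a Bochner integral. For both signs of $p$, Lemma~\ref{lem:convex} and Jensen's inequality give
\[
\Psi_X\bigl((Kf)^p\bigr)=\varphi_X(Kf)^p\le\bigl(K(\varphi_X\circ f)\bigr)^p.
\]
We integrate, and use (\ref{eq:scalar}) and Lemma~\ref{lem:concave} to obtain
\begin{equation}\label{eq:psi}
\int\Psi_X\bigl((Kf)^p\bigr)\,d\nu\le C\int\Psi_X(f^p)\,d\mu\le C\,\Psi_X(S).
\end{equation}
We also have $\Tr T\le C\Tr S$. For $p>1$ this follows from $\|Kf\|_p\le K\|f\|_p$, and for $p<0$ from (\ref{eq:psi}) with $X=I$. This proves the second inequality in (\ref{eq:main}).

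For a positive trace class operator $b$, H\"older's inequality with the exponents $2\alpha$ and $2/\theta$ yields
\[
\Tr X^*bX=\bigl\|b^{(1-\theta)/2}\,b^{\theta/2}X\bigr\|_2^2\le(\Tr b)^{1-\theta}\,\Psi_X(b)^\theta.
\]
We insert $b=(Kf)^p$ and integrate. By the scalar H\"older inequality and (\ref{eq:psi}),
\begin{equation}\label{eq:dual}
\Tr X^*TX\le M\,\|X^*S^\theta X\|_{1/\theta},\qquad M=C^\theta(\Tr T)^{1-\theta}.
\end{equation}
In particular $T$ vanishes on $\ker S$, so we may restrict $S$ and $T$ to $(\ker S)^\perp$. Let $P_n$ be the projection onto the span of the first $n$ vectors in an orthonormal eigenbasis of $S$, and put
\[
R_n=(S^{-\theta/2}P_n)\,T\,(S^{-\theta/2}P_n).
\]
For $Y=P_nYP_n\ge0$ we choose $X=S^{-\theta/2}P_nY^{1/2}$ in (\ref{eq:dual}) and get $\Tr R_nY\le M\|Y\|_{1/\theta}$. Hence $\|R_n\|_\alpha\le M$ by duality. Since $R_n=P_nR_{n+1}P_n$, the $R_n$ are the compressions of a single positive operator $R$ with $\|R\|_\alpha\le M$. Finally, $P_nS^{\theta/2}RS^{\theta/2}P_n=P_nTP_n$ for all $n$, so $T=S^{\theta/2}RS^{\theta/2}$.
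\end{proof}

For a sequence $a=(a_1,a_2,\dots)$ we write $h(a)_n=(a_1+\cdots+a_n)/n$.

\begin{corollary}\label{cor:hardy}
Let $p>1$ or $p<0$. Let $(S,T)$ be either $(S_f,T_f)$ for a weakly measurable map $f\colon(0,\infty)\to B(H)_+$, or $\bigl(\sum_n a_n^p,\sum_n h(a)_n^p\bigr)$ for a sequence in $B(H)_+$. If $S$ is trace class, then
\[
\bigl\|S^{-\theta/2}\,T\,S^{-\theta/2}\bigr\|_\alpha\le C_p(\Tr S)^{1-\theta}
\qquad\text{and}\qquad
T\le C_p(\Tr S)^{1-\theta}S^\theta.
\]
In neither inequality can $C_p$ be lowered.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $K=h$, and use $R\le\|R\|_\alpha I$. When $H=\mathbb C$, both statements reduce to the classical inequality.
\end{proof}

The first inequality contains the tracial Hardy inequality, because $\Tr T=\Tr RS^\theta\le\|R\|_\alpha(\Tr S)^\theta$. There is also an entropic reading. For $\theta<1$ and $T\neq0$, the sandwiched R\'enyi divergence of \cite{MDSFT,WWY} is
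\[
\widetilde D_\alpha(T\|S)=\frac1{\alpha-1}\log\frac{\|S^{-\theta/2}TS^{-\theta/2}\|_\alpha^\alpha}{\Tr T}.
\]
Since $\theta\alpha=\alpha-1$, the first inequality in (\ref{eq:main}) says that $\widetilde D_\alpha(T\|S)\le\log C$. For $p>2$ the order is $\alpha=p/(p-2)$, and Hansen's theorem corresponds to the order $\infty$.

\subsection{Functions that are not positive}

Positivity of $f$ may be dropped. This costs nothing for $p\ge2$, but it changes the exponent for $p<2$. As usual $|A|=(A^*A)^{1/2}$.

\begin{theorem}
Let $p>1$, assume (\ref{eq:scalar}), and put $\eta=\min\{p/2,2/p\}$. Let $f$ be a measurable function with values in the $d\times d$ matrices such that $S=\int|f|^p\,d\mu$ is finite and invertible. Then $T=\int|Kf|^p\,d\nu$ satisfies
\[
\bigl\|S^{-\eta/2}\,T\,S^{-\eta/2}\bigr\|_{1/(1-\eta)}\le C\,(\Tr S)^{1-\eta}.
\]
For $K=h$ and $d=2$, no exponent in $(\eta,1]$ can replace $\eta$, whatever the constant.
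\end{theorem}

\begin{proof}
For $p\ge2$ we have $\eta=\theta$, and $\Psi_X(|A|^p)^{1/p}=\|AX\|_p$ is a seminorm in $A$. The proof of Theorem~\ref{thm:main} therefore applies without change. Optimality will follow from Corollary~\ref{cor:exponent}.

Let $p<2$. We use the multivariate Araki--Lieb--Thirring inequality of Sutter, Berta and Tomamichel \cite{SBT}. It provides a probability density $\beta$ on $\mathbb R$, depending only on $\eta$, such that
\[
\log\bigl\|\,|A_1^\eta A_2^\eta A_3^\eta|^{1/\eta}\bigr\|_p\le\int\beta(s)\log\bigl\|A_1^{1+is}A_2^{1+is}A_3^{1+is}\bigr\|_p\,ds
\]
for positive semi-definite matrices $A_1,A_2,A_3$. We apply it to $|Kf|$, $S^{-1/2}$ and $Y^{1/p}$, where $Y\ge0$. Since $p/\eta=2$, convexity of the exponential function gives
\begin{equation}\label{eq:sbt}
\Tr YS^{-\eta/2}|Kf|^pS^{-\eta/2}\le\int\beta(s)\,\|(Kf)W_s\|_p^p\,ds,
\end{equation}
where $W_s=S^{-(1+is)/2}Y^{1/p}$. By H\"older's inequality,
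\[
\|fW_s\|_p^p=\bigl\|\,|f|^{1-p/2}\,|f|^{p/2}W_s\bigr\|_p^p\le(\Tr|f|^p)^{1-\eta}(\Tr W_s^*|f|^pW_s)^\eta.
\]
We have $(\Tr W_s^*SW_s)^\eta=\|Y\|_{1/\eta}$, so (\ref{eq:scalar}) and the scalar H\"older inequality yield
\[
\int\|(Kf)W_s\|_p^p\,d\nu\le C\int\|fW_s\|_p^p\,d\mu\le C\,(\Tr S)^{1-\eta}\|Y\|_{1/\eta}.
\]
The inequality follows by integrating (\ref{eq:sbt}) and using duality.

To see that $p/2$ is optimal, let $0<\varepsilon<1$ and
\[
f=\begin{pmatrix}1&\varepsilon\\0&0\end{pmatrix}1_{(0,1)}-\begin{pmatrix}1&0\\0&0\end{pmatrix}1_{(1,2)}.
\]
Then $S\le3\diag(1,\varepsilon^2)$ and $T_{22}\ge\varepsilon^p\int_2^\infty x^{-p}\,dx$. An inequality with exponent $\eta'\le1$ gives $T\le c(\Tr S)^{1-\eta'}S^{\eta'}$, hence $T_{22}=O(\varepsilon^{2\eta'})$. This forces $\eta'\le p/2$.
\end{proof}

\section{The converse inequality}

In this section $p>2$ or $p<-1$, so that $0<\theta<1$. We call a measurable matrix function $f$ on $(0,\infty)$ \emph{admissible} if it is positive semi-definite (positive definite for $p<0$), it is integrable on bounded intervals, and $S_f$ is finite.

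\begin{definition}
A pair $(S,T)$ of positive semi-definite matrices of the same size is \emph{attainable} if for every $\varepsilon>0$ there is an admissible $f$ with $S_f\le S+\varepsilon I$ and $T_f\ge T-\varepsilon I$.
\end{definition}

Attainability is clearly preserved under limits, under increasing $S$ or decreasing $T$, and under conjugating both matrices by the same unitary.

\begin{lemma}\label{lem:cone}
The attainable pairs of a given size form a convex cone. If $(S,T)$ is attainable and $Z\ge0$, then the pairs $(S\otimes Z,T\otimes Z)$, $(S\oplus0,T\oplus0)$ and $(Z,Z)$ are attainable.
\end{lemma}

\begin{proof}
For $Z>0$ the function $f\otimes Z^{1/p}$ produces the pair $(S_f\otimes Z,T_f\otimes Z)$. This settles tensor products and positive multiples. For $(S\oplus0,T\oplus0)$ we use $f\oplus g$ with $S_g$ small. The scalar pair $(1,1)$ is attainable because the optimal constant $C_p$ exceeds one, and hence so is $(Z,Z)$.

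It remains to show that $(S_f+S_g,T_f+T_g)$ is attainable for admissible $f$ and $g$. For $L>1$ and $0<\delta<L^{-2}$ we set
\[
u(x)=\begin{cases}\delta^{-1/p}f(x/\delta),&x<\delta L,\\ g(x),&x\ge\delta L.\end{cases}
\]
Then $S_u\le S_f+S_g$ and $\int_0^{\delta L}(hu)^p=\int_0^L(hf)^p$. For $x\in[1/L,L]$ we have
\[
hu(x)-hg(x)=\frac1x\left(\delta^{1-1/p}\int_0^Lf-\int_0^{\delta L}g\right),
\]
which tends uniformly to zero as $\delta\to0$, since $1-1/p>0$. Hence $\int_{1/L}^L(hu)^p\to\int_{1/L}^L(hg)^p$. It suffices to choose first $L$ large and then $\delta$ small.
\end{proof}

The next lemma shows that a large block of $S_f$ can be used to enlarge $T_f$ on a different block.

\begin{lemma}\label{lem:block}
There is a constant $\gamma>0$, depending only on $p$, such that the pair
\[
\bigl(\rho\oplus S,\ \ 0\oplus\gamma\,S^{\theta/2}\rho^{1-\theta}S^{\theta/2}\bigr)
\]
is attainable for all positive definite matrices $S\le\rho$ of any size.
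\end{lemma}

\begin{proof}
It is enough to find an attainable pair $(c_1(\rho\oplus S),W)$ in which the lower diagonal block satisfies $W_{22}\ge c_2S^{\theta/2}\rho^{1-\theta}S^{\theta/2}$, with $c_1,c_2>0$ depending only on $p$. Indeed, averaging this pair with its conjugate by $I\oplus(-I)$ removes the off-diagonal blocks of $W$. We may then discard $W_{11}$ and rescale.

\emph{The case $p>2$.} Put $N=\rho^{1/p}$ and $A=S^{1/p}$, so that $A\le N$. Let
\[
D=\begin{pmatrix}N&0\\0&0\end{pmatrix},\qquad E=\begin{pmatrix}A&A\\A&A\end{pmatrix},\qquad f=D\,1_{(0,1)}+E\,1_{(1,2)}.
\]
Since $E^p\le2^p(S\oplus S)$, we have $S_f\le(1+2^p)(\rho\oplus S)$. With $F_t=D+tE$ we have $hf(1+t)=F_t/(1+t)$ for $0<t<1$, and therefore
\[
T_f\ge2^{-p}\int_0^1F_t^p\,dt.
\]
For these $t$ the matrix $F_t$ is positive definite, and $N\oplus0\le F_t\le3(N\oplus N)$. Write $p=2k+s$ with an integer $k\ge1$ and $-1\le s\le1$. Operator monotonicity, applied to the lower bound if $s\ge0$ and to the upper bound if $s<0$, gives $F_t^s\ge\frac13(N^s\oplus0)$. Consequently
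\[
(F_t^p)_{22}=(F_t^kF_t^sF_t^k)_{22}\ge\tfrac13\,Q(t)^*N^sQ(t),\qquad Q(t)=(F_t^k)_{12}.
\]
Here $Q$ is a matrix polynomial of degree at most $k$. As the second block column of $D$ is zero,
\[
Q'(0)=\sum_{j=0}^{k-1}(D^jED^{k-1-j})_{12}=N^{k-1}A.
\]
Choose a real polynomial $w$, depending only on $k$, such that $P'(0)=\int_0^1w(t)P(t)\,dt$ for all polynomials $P$ of degree at most $k$. Put $\kappa=\int_0^1w^2$. The Cauchy--Schwarz inequality for the vector functions $N^{s/2}Q(t)\xi$ gives
\[
AN^{p-2}A=Q'(0)^*N^sQ'(0)\le\kappa\int_0^1Q(t)^*N^sQ(t)\,dt\le3\cdot2^p\kappa\,(T_f)_{22}.
\]
Since $AN^{p-2}A=S^{\theta/2}\rho^{1-\theta}S^{\theta/2}$, we may take $W=T_f$.

\emph{The case $p<-1$.} Put $r=-p=1/\theta$. We first show that $(A^r,B^r)$ is attainable whenever $0\le B\le A$ and $A>0$. By taking limits we may assume $B>0$. Let $J_n=\bigcup_{j=0}^{n-1}[j/n,\,j/n+1/n^2]$, and set
\[
f_n(x)=\begin{cases}A^{-1}+n\,1_{J_n}(x)\,(B^{-1}-A^{-1}),&x<1,\\ nxI,&x\ge1.\end{cases}
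\]
On $(0,1)$ both $f_n$ and $hf_n$ dominate $A^{-1}$, so their $p$th powers have norm at most $\|A\|^r$. The set $J_n$ has measure $1/n$, and $\int_1^\infty(nx)^{-r}dx\to0$. Hence $S_{f_n}\to A^r$. Moreover $hf_n\to B^{-1}$ pointwise on $(0,1)$, so $\int_0^1(hf_n)^p\to B^r$. This proves the claim.

Now consider the block column
\[
G=\begin{pmatrix}\rho^{1/2}\\ S^{\theta/2}\rho^{(1-\theta)/2}\end{pmatrix}.
\]
Since $G^*G\ge\rho$ and $-1<\theta-1<0$, we have
\[
(GG^*)^\theta=G(G^*G)^{\theta-1}G^*\le G\rho^{\theta-1}G^*
=\begin{pmatrix}\rho^{\theta/2}\\ S^{\theta/2}\end{pmatrix}\begin{pmatrix}\rho^{\theta/2}\\ S^{\theta/2}\end{pmatrix}^{\!*}
\le2(\rho^\theta\oplus S^\theta).
\]
By the claim, $(2^r(\rho\oplus S),GG^*)$ is attainable. The lower diagonal block of $GG^*$ is $S^{\theta/2}\rho^{1-\theta}S^{\theta/2}$, so we may take $W=GG^*$.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $p>2$ or $p<-1$. There is a constant $c_p>0$ with the following property. Let $S>0$ and $T\ge0$ be $d\times d$ matrices, with $d$ arbitrary, and put
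\[
\Lambda=\frac{\|S^{-\theta/2}\,T\,S^{-\theta/2}\|_\alpha}{(\Tr S)^{1-\theta}}.
\]
\begin{enumerate}[(1)]
\item If $S_f\le S\otimes I_m$ and $T_f\ge T\otimes I_m$ for some $m$ and some admissible $f$, then $\Lambda\le C_p$.
\item If $\Lambda\le c_p$, then such a function $f$ exists with $m=2d$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (1) we apply (\ref{eq:dual}) to $X\otimes I_m$. Since $S_f^\theta\le S^\theta\otimes I_m$, we obtain
\[
m\Tr X^*TX\le C_p\,(m\Tr S)^{1-\theta}\,m^\theta\|X^*S^\theta X\|_{1/\theta}.
\]
The factor $m$ cancels, and $\Lambda\le C_p$ follows by duality as before.

To prove (2) we set $c_p=\gamma/12$. By homogeneity we may assume $\Tr S=1$. Put
\[
R=c_p^{-1}S^{-\theta/2}TS^{-\theta/2}\qquad\text{and}\qquad\rho=S+R^\alpha.
\]
Then $\rho\ge S$, $\Tr\rho\le2$ and $\rho^{1-\theta}\ge R$. Lemma~\ref{lem:block} shows that $(\rho\oplus S,\,0\oplus12T)$ is attainable. After tensoring with $S$, so is
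\[
\bigl((\rho\otimes S)\oplus(S\otimes S),\ \ 0\oplus(12T\otimes S)\bigr).
\]
We interchange the two tensor factors in the first summand only. This is a unitary conjugation, and it produces the pair
\[
\bigl(S\otimes(\rho\oplus S),\ \ 12T\otimes(0\oplus S)\bigr)
\]
on $\mathbb C^d\otimes\mathbb C^{2d}$. On $2d\times2d$ matrices the map $Z\to(\Tr Z)I/(2d)$ is a finite average of unitary conjugations, for instance by the signed permutation matrices. We apply it to the second factor. Since $\Tr(\rho\oplus S)\le3$ and $\Tr S=1$, we find that $(3S\otimes I,12T\otimes I)$ is attainable.

We divide by $12$ and add $(\frac14S\otimes I,\frac14S\otimes I)$. Thus
\[
\bigl(\tfrac12S\otimes I,\ (T+\tfrac14S)\otimes I\bigr)
\]
is attainable. The definition, with $\varepsilon$ so small that $\varepsilon I\le\frac14S$, now gives the required $f$.
\end{proof}

In particular the order inequality $T_f\le cS_f$ fails for every $c$. It fails already for $2\times2$ matrices, and even up to unitary equivalence.

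\begin{corollary}\label{cor:exponent}
Let $p>2$ or $p<-1$, let $\theta<\eta\le1$, and let $c>0$. There is an admissible function $f$ with values in the $2\times2$ matrices such that
\[
T_f\le c\,(\Tr S_f)^{1-\eta}\,US_f^\eta U^*
\]
holds for no unitary $U$. Hence $\theta$ cannot be increased in (\ref{eq:intro}), whatever the constant.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:block} to the numbers $\rho=1$ and $S=\delta<1$, and add $(Z,Z)$ with $Z=\diag(1,0)$. This yields an admissible $f$ with
\[
S_f\le3\diag(1,\delta)\qquad\text{and}\qquad T_f\ge\tfrac12\diag(1,\gamma\delta^\theta).
\]
For small $\delta$, a comparison of the least eigenvalues in the stated inequality would give $\gamma\delta^\theta/2\le6c\,\delta^\eta$. This is false when $\delta$ is small enough.
\end{proof}

\subsection{Norms and trace functions}

We can now measure how far Hardy's inequality is from holding when the trace is replaced by another norm.

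\begin{theorem}\label{thm:norms}
Let $p>2$ or $p<-1$, and let $f$ be admissible with values in the $d\times d$ matrices. If $\uin{\cdot}$ is a unitarily invariant norm that equals one on rank one projections, then
\begin{equation}\label{eq:uin}
\uin{T_f}\le C_p\left(\frac d{\uin I}\right)^{1-\theta}\uin{S_f}.
\end{equation}
For $0<q\le\infty$ we have
\begin{equation}\label{eq:schatten}
\|T_f\|_q\le C_p\,d^{\,|1-1/q|(1-\theta)}\,\|S_f\|_q.
\end{equation}
The constant in (\ref{eq:uin}) is optimal up to a factor depending only on $p$, and the constant in (\ref{eq:schatten}) up to a factor depending only on $p$ and $q$.
\end{theorem}

\begin{proof}
Write $S=S_f$ and $T_f=S^{\theta/2}RS^{\theta/2}$. H\"older's inequality for unitarily invariant norms \cite{Bhatia} and the bound $\uin{R^\alpha}\le\Tr R^\alpha$ give
\[
\uin{T_f}\le\uin S^\theta\,\uin{R^\alpha}^{1-\theta}\le C_p\,\uin S^\theta(\Tr S)^{1-\theta}.
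\]
Averaging over unitary conjugations shows that $(\Tr S)\uin I/d\le\uin S$. This proves (\ref{eq:uin}), and with it (\ref{eq:schatten}) for $q\ge1$. For $q<1$ we combine
\[
\|T_f\|_q\le\|S\|_q^\theta\|R\|_{q\alpha},\qquad\|R\|_{q\alpha}\le d^{(1/q-1)(1-\theta)}\|R\|_\alpha,\qquad\Tr S\le\|S\|_q.
\]

For the lower bounds, note that an inequality of either kind extends to all attainable pairs. The pair $(I,I)$ shows that the best constants are at least one, so we may assume $n=d-1\ge1$. Let $E_1,\dots,E_d$ be the diagonal rank one projections, and put $P=E_1+\cdots+E_n$. By Lemmas \ref{lem:cone} and \ref{lem:block}, the pair
\begin{equation}\label{eq:elementary}
\bigl(xE_i+yE_j,\ \gamma\,x^{1-\theta}y^\theta E_j\bigr)
\end{equation}
is attainable for $i\ne j$ and $0<y\le x$.

Put $m=\uin I$. If $m>n$, then $d/m\le2$ and there is nothing more to prove. Otherwise we sum (\ref{eq:elementary}) over $i\le n$, with $j=d$, $x=1$ and $y=m/n$. This gives the attainable pair
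\[
\bigl(P+mE_d,\ \gamma\,n^{1-\theta}m^\theta E_d\bigr).
\]
Its first entry has norm at most $2m$, so the best constant in (\ref{eq:uin}) is at least $\frac\gamma2(n/m)^{1-\theta}$.

For $q<1$ we sum (\ref{eq:elementary}) over $j\le n$, with $i=d$, $x=1/n$ and $y=n^{-1/q}$. This gives the attainable pair
\[
\bigl(E_d+n^{-1/q}P,\ \gamma\,n^{\theta-1-\theta/q}P\bigr),
\]
whose entries have the quasi-norms $2^{1/q}$ and $\gamma\,n^{(1/q-1)(1-\theta)}$. As $n\ge d/2$, the proof is complete.
\end{proof}

We have not determined the exact best constants in Theorem~\ref{thm:norms}, nor the best value of $c_p$ in Theorem~\ref{thm:converse}.

For $p>2$, Theorem~\ref{thm:norms} also holds for sequences. The upper bounds only use Corollary~\ref{cor:hardy}. For the lower bounds, take an admissible $f$ and put $a_n=\delta^{1/p-1}\int_{(n-1)\delta}^{n\delta}f$. The local averages of $f$ converge to $f$ in $L^p$, so $\sum_na_n^p\to S_f$ as $\delta\to0$. Furthermore $\sum_nh(a)_n^p=\delta\sum_n(hf(n\delta))^p$ dominates a Riemann sum for $(hf)^p$ over any compact interval. Every attainable pair is therefore attainable by sequences as well.

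Taking $q=\infty$ and a direct sum over $d$, we get for each $p>2$ a sequence of positive operators with $\sum_na_n^p\le I$ for which $\sum_nh(a)_n^p$ is unbounded. Boundedness of $S$, which suffices in \cite{Hansen} for $p\le2$, can thus not replace the trace class hypothesis in Corollary~\ref{cor:hardy}.

Hansen also proved $\Phi_p(h(a))\le\frac p{p-1}\Phi_p(a)$ for $1<p\le2$, where
\[
\Phi_p(a)=\Tr\Bigl[\Bigl(\sum_na_n^p\Bigr)^{1/p}\Bigr]
\]
is the functional of Carlen and Lieb \cite{CL}. The choice $q=1/p$ in (\ref{eq:schatten}) covers the remaining values of $p$.

\begin{corollary}
For $p>2$ and sequences of positive semi-definite $d\times d$ matrices with $\Phi_p(a)<\infty$,
\[
\Phi_p(h(a))\le\frac p{p-1}\;d^{(1-1/p)(1-2/p)}\,\Phi_p(a).
\]
The exponent of $d$ cannot be lowered, whatever the constant.
\end{corollary}

\section{An entropic Carleman inequality}

For positive definite matrices $a_1,a_2,\dots$ we consider the means
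\[
g_n=\exp\left(\frac1n\sum_{k=1}^n\log a_k\right).
\]
The number $\Tr g_n$ is Hansen's tracial geometric mean, and he proved the Carleman inequality $\sum_n\Tr g_n\le e\sum_n\Tr a_n$. When $|p|\to\infty$ we have $\alpha\to1$ and $\log C_p\to1$. The bound $\widetilde D_\alpha(T\|S)\le\log C_p$ therefore suggests the following stronger statement, which we prove directly.

\begin{theorem}
Let $a_1,a_2,\dots$ be positive definite $d\times d$ matrices with a finite sum $S$. Then $T=\sum_ng_n$ is finite, and
\begin{equation}\label{eq:carleman}
\Tr T(\log T-\log S)\le\Tr T.
\end{equation}
The factor one on the right is optimal. Already for $d=2$, no inequality $T\le c(\Tr S)^{1-\eta}S^\eta$ with $0<\eta\le1$ holds for all such sequences.
\end{theorem}

\begin{proof}
Let $Z$ be Hermitian, and put $\psi(a)=\Tr\exp(Z+\log a)$. The function $B\to\log\Tr\exp B$ is convex on Hermitian matrices, so
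\[
\psi(g_n)\le\bigl(\psi(a_1)\cdots\psi(a_n)\bigr)^{1/n}.
\]
The function $\psi$ is positively homogeneous, and it is concave by Lieb's theorem \cite[Theorem 6]{Lieb}. The scalar Carleman inequality \cite{HLP} thus gives
\[
\sum_n\psi(g_n)\le e\sum_n\psi(a_n)\le e\,\psi(S).
\]
For $Z=0$ this shows that $T$ is finite. The convex function $s\to\Tr\exp(sZ+\log g_n)$ lies above its tangent at $s=0$, so $\psi(g_n)\ge\Tr g_n+\Tr Zg_n$. Hence
\[
\Tr T+\Tr ZT\le e\Tr\exp(Z+\log S).
\]
The choice $Z=\log T-\log S-I$ yields (\ref{eq:carleman}). For $d=1$ it reads $T\le eS$, which is sharp.

For the last assertion we fix an integer $n>1/\eta$ and let $L\ge1$. We choose
\[
a_1=\cdots=a_{n-1}=\diag(1,e^{-L}),\qquad a_n=e^{-L}\exp\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and let the remaining terms have sum at most $e^{-L}I$. Then $S\le(n+3)\diag(1,e^{-L})$, so the proposed inequality would give $T_{22}=O(e^{-\eta L})$ as $L\to\infty$. On the other hand, the largest eigenvalue $\lambda$ of
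\[
\log g_n=\begin{pmatrix}-L/n&1/n\\1/n&-L\end{pmatrix}
\]
lies in $[-L/n,0]$. It has the eigenvector $(1,y)$ with $y=1/(n(\lambda+L))\ge1/(nL)$. Therefore
\[
T_{22}\ge(g_n)_{22}\ge\frac{e^{-L/n}}{1+n^2L^2},
\]
which is a contradiction for large $L$.
\end{proof}

By Klein's inequality the left side of (\ref{eq:carleman}) is at least $(\Tr T)\log(\Tr T/\Tr S)$. Thus (\ref{eq:carleman}) contains the tracial Carleman inequality.

{\small
\begin{thebibliography}{99}

\bibitem{Beesack}
P.R. Beesack.
\newblock Hardy's inequality and its extensions.
\newblock {\em Pacific J. Math.}, 11:39--61, 1961.

\bibitem{Bhatia}
R.~Bhatia.
\newblock {\em Matrix Analysis}.
\newblock Springer, New York, 1997.

\bibitem{CL}
E.A. Carlen and E.H. Lieb.
\newblock A Minkowski type trace inequality and strong subadditivity of quantum entropy II: Convexity and concavity.
\newblock {\em Lett. Math. Phys.}, 83:107--126, 2008.

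\bibitem{CGLMMP}
C.Y. Chuah, F.~Gesztesy, L.L. Littlejohn, T.~Mei, I.~Michael, and M.M.H. Pang.
\newblock On weighted Hardy-type inequalities.
\newblock {\em Math. Inequal. Appl.}, 23:625--646, 2020. arXiv:1904.09502.

\bibitem{Epstein}
H.~Epstein.
\newblock Remarks on two theorems of E. Lieb.
\newblock {\em Comm. Math. Phys.}, 31:317--325, 1973.

\bibitem{FL}
R.L. Frank and E.H. Lieb.
\newblock Monotonicity of a relative R\'enyi entropy.
\newblock {\em J. Math. Phys.}, 54:122201, 2013.

\bibitem{Hansen}
F.~Hansen.
\newblock Non-commutative Hardy inequalities.
\newblock {\em Bull. Lond. Math. Soc.}, 41:1009--1016, 2009. arXiv:0806.0782.

\bibitem{HKPP}
F.~Hansen, K.~Kruli\'c, J.~Pe\v{c}ari\'c, and L.-E. Persson.
\newblock Generalized noncommutative Hardy and Hardy--Hilbert type inequalities.
\newblock {\em Internat. J. Math.}, 21:1283--1295, 2010.

\bibitem{HLP}
G.H. Hardy, J.E. Littlewood, and G.~P\'olya.
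\newblock {\em Inequalities}, 2nd ed.
\newblock Cambridge University Press, Cambridge, 1952.

\bibitem{KR}
M.~Kian and M.~Rostamian Delavar.
\newblock A refinement of Hardy inequality via superquadratic function.
\newblock arXiv:1705.05547, 2017.

\bibitem{Knopp}
K.~Knopp.
\newblock \"Uber Reihen mit positiven Gliedern.
\newblock {\em J. London Math. Soc.}, 3:205--211, 1928.

\bibitem{Lieb}
E.H. Lieb.
\newblock Convex trace functions and the Wigner--Yanase--Dyson conjecture.
\newblock {\em Adv. Math.}, 11:267--288, 1973.

\bibitem{MDSFT}
M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr, and M.~Tomamichel.
\newblock On quantum R\'enyi entropies: A new generalization and some properties.
\newblock {\em J. Math. Phys.}, 54:122203, 2013.

\bibitem{SBT}
D.~Sutter, M.~Berta, and M.~Tomamichel.
\newblock Multivariate trace inequalities.
\newblock {\em Comm. Math. Phys.}, 352:37--58, 2017. arXiv:1604.03023.

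\bibitem{WWY}
M.M. Wilde, A.~Winter, and D.~Yang.
\newblock Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy.
\newblock {\em Comm. Math. Phys.}, 331:593--622, 2014.

\end{thebibliography}
}

\end{document}
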